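\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}
\newcommand{\statement}[2]{\begin{equation}\label{#1}\begin{minipage}[c]{0.88\textwidth}#2\end{minipage}\end{equation}}

\title{Length surfaces without rectifiable triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed surface carries a geodesic metric in which every embedded graph with rectifiable edges has maximum degree at most three. Hence the decomposition of a length surface into small geodesic triangles, due to Creutz and Romney, cannot in general be made edge-to-edge, even if the edges are only required to have finite length. For geodesic edges we give explicit counterexamples that are bi-Lipschitz to Riemannian surfaces. We also show that the first phenomenon requires infinite area, and the second a definite amount of distortion.
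\end{abstract}

\maketitle

\section{Introduction}

The theory of surfaces of bounded curvature rests on a theorem of Alexandrov \& Zalgaller \cite{AZ}, which cuts such a surface into arbitrarily small geodesic triangles. Creutz \& Romney \cite{CR} proved the same for every length metric on a closed surface. Their theorem is a main ingredient in the polyhedral approximation and uniformisation of metric surfaces \cite{NR1,NR2}, and it also enters the study of pursuit games on geodesic spaces \cite{Mohar}.

The triangles it provides need not meet along entire edges, so they need not form a triangulation in the usual sense. This shortfall is pointed out in each of \cite{CR,Mohar,NR2}, which leave open whether it can be avoided. We show that it cannot, even if geodesics are replaced by arbitrary curves of finite length.

A \emph{$k$-star} is a union of $k$ arcs that have a common endpoint and are otherwise disjoint. Our main theorem reads as follows.

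\begin{alphthm}\label{A}
Every closed surface carries a geodesic metric, of Hausdorff dimension $2$, that contains no rectifiable $4$-star. In this metric every triangulation, other than the tetrahedral triangulation of the sphere, has an edge of infinite length.
\end{alphthm}

The number $4$ is optimal: in any geodesic surface, every embedded graph of maximum degree three can be made rectifiable by a small homeomorphism (Lemma~\ref{straighten}).

If the edges are required to be geodesics, then there are counterexamples with much better geometry.

\begin{alphthm}\label{B}
Let $(\Sigma,g)$ be a closed Riemannian surface and $\lambda>\sqrt2$. There is a geodesic metric $d$ with $d_g\le d\le\lambda d_g$ that admits no geodesic triangulation of sufficiently small mesh. On the flat torus $\R^2/\Z^2$ there is such a metric that admits no geodesic triangulation at all.
\end{alphthm}

In particular, Ahlfors regularity, linear local contractibility and a quadratic isoperimetric inequality do not help. The metric on the torus is explicit, and has the form $a(y)|dx|+b(x)|dy|$.

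The closest earlier result comes from random geometry. Miller \& Qian \cite[Theorem~1.4]{MQ} proved that the Brownian sphere almost surely contains no geodesic $6$-star. By Lemma~\ref{degrees} below, this already implies that it has no fine geodesic triangulation, although we have not seen this consequence recorded. The Brownian sphere has Hausdorff dimension $4$, and their theorem concerns geodesics only, so it implies neither Theorem~\ref{A} nor Theorem~\ref{B}.

To prove Theorem~\ref{A} we construct a very dense, almost isometrically embedded graph that has bottlenecks of three edges around every point, at a large number $N$ of scales. We then charge paths for travelling off the graph. The charge changes distances by only $O(\eta)$, but four disjoint paths must pay $\eta$ at each of the $N$ scales. Two devices in this proof, namely drawing paths between the points of a net and contracting the trees of a Voronoi decomposition of a graph, are used by Georgakopoulos \& Vigolo \cite{GV} to triangulate Riemannian surfaces quasi-isometrically.

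\subsection{When triangulations do exist}

The examples of Theorem~\ref{A} necessarily have infinite area, and the distortion in Theorem~\ref{B} cannot be brought close to $1$.

\begin{alphthm}\label{C}
Every closed geodesic surface of finite Hausdorff $2$-measure has rectifiable triangulations of arbitrarily small mesh.
\end{alphthm}

\begin{alphthm}\label{D}
There is an absolute constant $\lambda_0>1$ with the following property. If $(\Sigma,g)$ is a closed Riemannian surface and $d$ is a geodesic metric with $d_g\le d\le\lambda_0d_g$, then $(\Sigma,d)$ has geodesic triangulations of arbitrarily small mesh.
\end{alphthm}

\subsection{Other polygons and other dimensions}

Theorem~\ref{A} also restricts decompositions into other polygons. If all degrees are at most three and all faces have at most six sides, then $\chi=V-E+F\ge\frac23E-E+\frac13E=0$. So when $\chi<0$, every cell decomposition of our surface with rectifiable edges has a face with at least seven sides. The construction works for PL manifolds of any dimension $n\ge2$, and we carry it out in that generality (Theorem~\ref{main}).

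\section{Notation and preliminaries}

\subsection{Metrics and curves}

Manifolds are connected. A \emph{geodesic} is a curve whose length equals the distance between its endpoints; we parametrise geodesics by arc length. A \emph{geodesic metric} on a manifold is a metric that induces its topology and in which any two points are joined by a geodesic. We write $B(x,r)$ for an open ball, and call a set \emph{$\eta$-dense} if every point is within distance $\eta$ of it. The arcs of a star are its \emph{arms}, and their common endpoint is its \emph{centre}.

\subsection{Triangulations and degrees}

A \emph{triangulation} of a closed manifold is a homeomorphism from a finite simplicial complex. Its \emph{mesh} is the largest diameter of a simplex. A triangulation or a star is \emph{rectifiable}, respectively \emph{geodesic}, if all its edges or arms are. A vertex of degree $k$ is the centre of a $k$-star, so we will need the following elementary facts.

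\begin{lem}\label{degrees}
Consider a triangulation of a closed $n$-manifold $M$, where $n\ge2$.
\begin{enumerate}
\item If all degrees are at most $n+1$, then it is the boundary of an $(n+1)$-simplex.
\item If $M$ is the $2$-torus, then some vertex has degree at least $6$.
\item If $n=2$ and $U\subset M$ is open and non-empty, then $U$ contains a vertex of degree at least $6$, provided that the mesh is small enough in terms of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $(n-1)$-simplex lies in exactly two $n$-simplices. Hence the link of a vertex of degree at most $n+1$ is the boundary of an $n$-simplex, and (1) follows by connectedness. For (2), Euler's formula gives average degree $6$.

If the mesh is small, then $U$ contains a shortest edge path $v_0v_1v_2v_3v_4$. Suppose that $v_1,v_2,v_3$ have degree at most $5$. The link of each of these $v_i$ consists of two paths $P_i,Q_i$ from $v_{i-1}$ to $v_{i+1}$, each with at least two edges. Name them so that the penultimate vertex of $P_i$ is the second vertex of $P_{i+1}$, and likewise for the $Q_i$. The six paths have at most $15$ edges in total, so we may assume that $P_1,P_2,P_3$ have at most $7$. Delete the last edges of $P_1,P_2$ and the first edges of $P_2,P_3$. What remains is a walk from $v_0$ to $v_4$ with at most three edges, a contradiction.
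\end{proof}

\section{Metrics without rectifiable stars}

By Lemma~\ref{degrees}(1), Theorem~\ref{A} is the case $n=2$ of the following.

\begin{thm}\label{main}
Let $M$ be a closed PL manifold of dimension $n\ge2$ with a piecewise Euclidean length metric $d_0$, and let $\eps>0$. There is a geodesic metric $d$ on $M$, of Hausdorff dimension $n$, such that $d_0\le d\le d_0+\eps$ and $(M,d)$ contains no rectifiable $(n+2)$-star.
\end{thm}

In this section balls, density and the length $|\gamma|$ refer to $d_0$, and all triangulations are linear subdivisions of the one defining $d_0$.

A \emph{length functional} assigns a number $L(\gamma)$ to each PL path $\gamma$. It is required to be additive under concatenation, to be invariant under reparametrisation and reversal, and to satisfy
\[
|\gamma|\le L(\gamma)\le\Lambda|\gamma|
\]
for some constant $\Lambda$. Taking the infimum over PL paths gives a length metric $d_L$ with $d_0\le d_L\le\Lambda d_0$. We will obtain Theorem~\ref{main} by iterating the next statement.

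\begin{prop}\label{key}
For every length functional $L$ and every $\eps>0$, there are a length functional $L'\ge L$ and a number $s>0$ such that:
\begin{enumerate}
\item $d_{L'}\le d_L+\eps$;
\item for every $x\in M$, any $n+2$ disjoint PL paths from $B(x,s)$ to $M\smallsetminus B(x,\eps)$ have total $L'$-length at least $1/\eps$.
\end{enumerate}
\end{prop}

We fix $L$ and $\Lambda$ until this has been proved.

\subsection{Narrow graphs}

By a \emph{graph} we mean a compact connected $1$-dimensional subpolyhedron $G\subset M$. It is \emph{subcubic} if all its points have degree at most three. Write $d_L^G(a,b)$ for the least $L$-length of an $a$--$b$ path in $G$, and define the \emph{defect} of $G$ by
\[
\df(G)=\sup_{a,b\in G}\bigl(d_L^G(a,b)-d_L(a,b)\bigr).
\]

For $0<s<r$, call $G$ \emph{$(s,r)$-narrow} if for no $x\in M$ are there $n+2$ paths in $G$ from $B(x,s)$ to $M\smallsetminus B(x,r)$ whose pairwise intersections are finite.

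\statement{subcubic}{If $G$ is subcubic and $r>0$, then $G$ is $(s,r)$-narrow for some $s$.}

Indeed, each $p\in G$ has a neighbourhood in $G$ that consists of at most three segments from $p$, each shorter than $r/4$. By compactness, if $s<r/4$ is small enough, then every non-empty set $G\cap B(x,s)$ lies in the inner half of one of these neighbourhoods. A path from this set to $M\smallsetminus B(x,r)$ contains the outer half of one of the segments. So two of any four such paths share a segment.

A \emph{$\delta$-projection} is a continuous map $\pi\colon G'\to G$ between graphs that moves each point by at most $\delta$, and under which only finitely many points have more than one preimage. A composition of a $\delta$-projection and a $\delta'$-projection is a $(\delta+\delta')$-projection. Sets with finite intersection have images with finite intersection, so we have:

\statement{pullback}{If $G$ is $(s,r)$-narrow and there is a $\delta$-projection $G'\to G$ with $\delta<s$, then $G'$ is $(s-\delta,r+\delta)$-narrow.}

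\begin{lem}\label{resolve}
For every graph $G$ and every $\delta>0$, there are a subcubic graph $G'$ with $\df(G')\le\df(G)+\delta$ and a surjective $\delta$-projection $G'\to G$.
\end{lem}

\begin{proof}
Triangulate $M$ so that $G$ is a subcomplex, and let $t>0$ be small. Let $v$ be a vertex of degree at least four in $G$. Its link in $M$ is a sphere of dimension at least one, so it contains a PL arc through all the neighbours of $v$ in $G$. Shrink this arc towards $v$ by the factor $t$, and put it in place of the initial $t$-fractions of the edges of $G$ at $v$. Doing so for every such $v$ gives a subcubic graph $G'$.

Let $\pi$ collapse each new arc to its vertex, and stretch the remainder of each edge linearly over the whole edge. This is a surjective $O(t)$-projection. For $a,b\in G'$, an arc of $G$ from $\pi(a)$ to $\pi(b)$ visits each vertex at most once. It therefore becomes an $a$--$b$ path in $G'$ after we delete some pieces and insert others of total length $O(t)$. Hence $\df(G')\le\df(G)+O(t)$.
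\end{proof}

\begin{lem}\label{start}
For every small $\eta>0$ there is an $\eta$-dense subcubic graph of defect at most $14\Lambda\eta$.
\end{lem}

\begin{proof}
Let $P$ be a finite $\eta/2$-dense set. Join each pair $p,q\in P$ by a PL path of $L$-length less than $d_L(p,q)+\eta$. Cut these paths into pieces of length at most $\eta$, and join each cut point to $P$ by a PL path of length less than $2\eta$. In the union of all these paths, every point is joined to $P$ by a path of length at most $3\eta$. So the union has defect at most $12\Lambda\eta+\eta$. Now apply Lemma~\ref{resolve} with $\delta=\eta/2$.
\end{proof}

\subsection{Creating a bottleneck at a new scale}

We first extend a graph by a Voronoi forest.

\begin{lem}\label{forest}
Let $G$ be an $\eta$-dense graph and $m>0$. There are a triangulation $\tau$ of mesh less than $m$ having $G$ as a subcomplex, and a spanning forest $F$ of its $1$-skeleton, such that:
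\begin{enumerate}
\item the component of $F$ containing a vertex $u$ meets $G$ in a single vertex $\rho(u)$, called the \emph{root} of $u$;
\item the path in $F$ from $u$ to $\rho(u)$ has length less than $2\eta$, and has least length among all edge paths from $u$ to $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a triangulation of mesh less than $m$ having $G$ as a subcomplex. Join each of its vertices to $G$ by a PL path of length less than $2\eta$. We claim that some subdivision $\tau$ contains these paths in its $1$-skeleton and has all its new vertices on them.

It suffices to treat one straight segment at a time. The open simplices cut the segment into pieces with consecutive endpoints $a_0,\dots,a_k$. Perform stellar subdivisions at $a_0,\dots,a_k$, in this order. By convexity, the simplex carrying $[a_i,a_{i+1}]$ contains no $a_j$ with $j<i$, so it is intact when we reach $a_i$. The subdivisions at $a_i$ and $a_{i+1}$ then turn $[a_i,a_{i+1}]$ into an edge. This proves the claim.

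Every vertex of $\tau$ is now joined to $G$ by an edge path of length less than $2\eta$. For each vertex outside $G$, put into $F$ the first edge of an edge path of least length from that vertex to $G$.
\end{proof}

It is essential in the next lemma that $s$ does not depend on $\eta'$.

\begin{lem}\label{step}
Let $G$ be an $\eta$-dense subcubic graph. There is $s\in(0,\eta)$ such that, for every $\eta'>0$, there is an $\eta'$-dense subcubic graph $G'$ with the following properties:
\begin{enumerate}
\item $G'$ is $(s,6\eta)$-narrow;
\item there is a $3\eta$-projection $G'\to G$;
\item $\df(G')\le\df(G)+10\Lambda\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{subcubic}, there is $m<\eta/4$ such that $G$ is $(4m,\eta)$-narrow. Let $\tau$, $F$ and $\rho$ be as in Lemma~\ref{forest}. For a vertex $u$ of $\tau$, let $D_u$ be its \emph{dual cell}, that is, the set of points whose largest barycentric coordinate is attained at $u$. These closed sets cover $M$, and the cells containing any one point belong to vertices of a common simplex. By compactness we can choose $s\in(0,m)$ so that

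\statement{lebesgue}{for every $x\in M$, the vertices $u$ with $D_u\cap B(x,2s)\ne\emptyset$ span a simplex.}

Given $\eta'$, choose a finite $\eta'/2$-dense set in general position. Join each of its points by a straight \emph{spoke} to the vertex $u$ whose dual cell contains it. General position ensures that this spoke meets no other dual cell, and that it meets the $1$-skeleton and the other spokes only at $u$. Let $H$ be the union of $G$, $F$ and the spokes. Then $H\cap D_u$ consists of the spokes at $u$ and the half-edges of $G\cup F$ at $u$.

The graph $H$ is obtained from $G$ by attaching trees of depth less than $2\eta+m<\frac94\eta$ at finitely many points. Collapsing these trees extends $\rho$ to a $\frac94\eta$-projection $\rho\colon H\to G$. It also follows that $\df(H)\le\df(G)+9\Lambda\eta$.

We claim that $H$ is $(2s,5\eta)$-narrow. Suppose that $n+2$ paths in $H$, with finite pairwise intersections, join $B(x,2s)$ to $M\smallsetminus B(x,5\eta)$. Let $\sigma$ be the simplex given by \eqref{lebesgue}.

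\smallskip
\emph{Case I: no vertex of $\sigma$ lies on $G$.} As $\sigma$ has at most $n+1$ vertices, two of the paths start in the same cell $D_u$. The set $H\cap D_u$ lies in one component of $H\smallsetminus G$, and this component is attached to $G$ by a single edge $e$ of $F$. The component lies within $2\eta+m$ of $\rho(u)$, and $\rho(u)$ lies within $2\eta+m+2s$ of $x$. So the component is contained in $B(x,5\eta)$, and both paths must leave it. Both therefore contain the half of $e$ next to $G$, a contradiction.

\smallskip
\emph{Case II: some vertex of $\sigma$ lies on $G$.} By Lemma~\ref{forest}(2), every vertex of $\sigma$ is then within $m$ of its root. Hence $\rho$ moves the starting point of each path by at most $2m$. The images of the paths under $\rho$ thus join $B(x,4m)$ to $M\smallsetminus B(x,\eta)$ in $G$, and have finite pairwise intersections. This contradicts the choice of $m$.

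\smallskip
This proves the claim. To finish, apply Lemma~\ref{resolve} to $H$ with $\delta=\min(s,\eta'/2)$, and use \eqref{pullback}.
\end{proof}

\subsection{Charging paths for leaving the graph}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose a small $\eta\le\eps/(41\Lambda)$, and then an integer $N\ge1/(\eps\eta)$. Put $\eta_0=\eta$, and let $G_0$ be given by Lemma~\ref{start}. Given the $\eta_j$-dense subcubic graph $G_j$, Lemma~\ref{step} provides a number $s_j<\eta_j$. We apply that lemma with $\eta'=\eta_{j+1}:=s_j/20$ to obtain $G_{j+1}$. Let $G=G_N$. Then
\[
\df(G)\le14\Lambda\eta+10\Lambda\sum_j\eta_j\le25\Lambda\eta .
\]
The graph $G_{j+1}$ is $(20\eta_{j+1},6\eta_j)$-narrow, and there is a $4\eta_{j+1}$-projection $G\to G_{j+1}$. So by \eqref{pullback},

\statement{scales}{$G$ is $(16\eta_{j+1},7\eta_j)$-narrow for every $0\le j<N$.}

Apply Lemma~\ref{forest} to the $\eta_N$-dense graph $G$, with $m=\eta_N$, to obtain $\tau$, $F$ and $\rho$. Let $V$ be the set of vertices of $\tau$ that lie on $G$, and let $(e_v)_{v\in V}$ be the standard basis of $\ell^1(V)$. Let $\psi\colon M\to\ell^1(V)$ be affine on each simplex of $\tau$, with $\psi(u)=e_{\rho(u)}$ for every vertex $u$. Then $\psi$ is constant on each component of $F$, and $\psi(z)$ is a probability vector supported on $V\cap B(z,3\eta_N)$. Define
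\[
L'(\gamma)=L(\gamma)+\eta\int_{\{t\,:\,\gamma(t)\notin G\}}\|(\psi\circ\gamma)'(t)\|_1\,dt .
\]
This is a length functional, because $\psi$ is Lipschitz. It agrees with $L$ on paths in $G\cup F$.

To prove (1), start at any point $a\in M$, go straight to a vertex of a simplex containing $a$, and follow $F$ to the root $a'$ of that vertex. This path has $L$-length at most $3\Lambda\eta$, and $L'$-length at most $3\Lambda\eta+2\eta\le5\Lambda\eta$. Hence, for all $a,b\in M$,
\[
d_{L'}(a,b)\le10\Lambda\eta+d_L^G(a',b')\le35\Lambda\eta+d_L(a',b')\le41\Lambda\eta+d_L(a,b).
\]

To prove (2), put $s=8\eta_N$, and note that $8\eta_0<\eps$. Consider $n+2$ disjoint PL paths from $B(x,s)$ to $M\smallsetminus B(x,\eps)$. Fix $0\le j<N$. Let $\gamma_1,\dots,\gamma_{n+2}$ be their subpaths between the first visit to distance $8\eta_{j+1}$ from $x$ and the first visit to distance $8\eta_j$.

Regard $G$ as a finite graph with vertex set $V$. By \eqref{scales} and the edge version of Menger's theorem, there is a set $U$ with
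\[
V\cap B(x,16\eta_{j+1})\subseteq U\subseteq V\cap B(x,7\eta_j)
\]
such that at most $n+1$ edges of $G$ join $U$ to $V\smallsetminus U$. Let $f\colon M\to[0,1]$ be the sum of the coordinates of $\psi$ indexed by $U$. Then $f=1$ at the start of each $\gamma_i$, and $f=0$ at its end.

Let $t\in(0,1)$. The function $f$ takes the value $t$ at no more than $n+1$ points of $G$, one on each edge leaving $U$. It also takes the value $t$ on each of the $n+2$ disjoint paths $\gamma_i$. So it takes this value at some point of $\bigcup_i\gamma_i\smallsetminus G$. As $t$ was arbitrary, the total variation of $f$ along the parts of the $\gamma_i$ outside $G$ is at least $1$.

Since $|(f\circ\gamma_i)'|\le\|(\psi\circ\gamma_i)'\|_1$, we conclude that $\sum_iL'(\gamma_i)\ge\eta$. The subpaths for different $j$ occupy non-overlapping time intervals. Summing over $j$ shows that the original paths have total $L'$-length at least $N\eta\ge1/\eps$.
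\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L_0(\gamma)=|\gamma|$ and $\eps_1=\eps/2$. For $k\ge1$, apply Proposition~\ref{key} to $L_{k-1}$ and $\eps_k$ to obtain $L_k$ and $s_k$. Let $\Lambda_k$ be the constant of $L_k$, and put $\eps_{k+1}=\min(\eps_k/2,\Lambda_k^{-k})$. The metrics $d_k=d_{L_k}$ increase to a metric $d$, and
\[
d_0\le d_k\le d\le d_k+2\eps_{k+1}\qquad(k\ge0).
\]
Thus $d$ is continuous and dominates $d_0$, so it induces the topology of $M$. Each $d_k$ has midpoints, hence so does $d$ by compactness. Therefore $d$ is geodesic.

We can cover $M$ by $O((\Lambda_k/\eps_{k+1})^n)$ sets of $d_0$-diameter at most $\eps_{k+1}/\Lambda_k$. These sets have $d$-diameter at most $3\eps_{k+1}$, and their number is $O(\eps_{k+1}^{-n-n/k})$. So $(M,d)$ has Hausdorff dimension at most $n$. Equality holds because $d\ge d_0$.

Suppose that there is an $(n+2)$-star with centre $x$ and total $d$-length $\ell<\infty$. Choose $k$ so large that every arm leaves $B(x,\eps_k)$ and $1/\eps_k>\ell+1$. The arms contain disjoint compact arcs from $B(x,s_k)$ to $M\smallsetminus B(x,\eps_k)$. Partition these arcs finely, and join consecutive points by PL paths that almost realise their $d_k$-distance. The resulting PL paths stay close to the arcs, so they are disjoint. Since $d_k\le d$, we can arrange that their total $L_k$-length is at most $\ell+1$. This contradicts Proposition~\ref{key}(2).
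\end{proof}

\section{A bi-Lipschitz example}

The $\ell^1$ metric on the plane has many geodesics between most pairs of points. We break these ties in favour of a hierarchy of lines.

\subsection{The metric}

Fix $\eps\in(0,1)$. Put $w=1+\eps$, $w_k=w-2^{-k}\eps$ and $\delta_k=w_{k+2}-w_k$. Choose numbers $1=r_1>r_2>\cdots$, each an integer multiple of the next, with
\begin{equation}\label{spacing}
r_{k}\le\delta_{k}r_{k-1}/10\qquad(k\ge2),
\end{equation}
and let $R_k=r_k\Z$. The \emph{lines of level $k$} are the vertical lines $x\in R_k$ if $k$ is odd, and the horizontal lines $y\in R_k$ if $k$ is even.

Let $b(x)=w_k$ for the least odd $k$ with $x\in R_k$, and let $a(y)=w_k$ for the least even $k$ with $y\in R_k$. If there is no such $k$, the value is $w$. Thus for odd $k$ we have $b\le w_k$ on $R_k$ and $b\ge w_{k+2}$ elsewhere, and similarly for $a$ and even $k$. For a Lipschitz curve $\gamma=(x,y)$ put
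\[
\ell(\gamma)=\int\bigl(a(y)|x'|+b(x)|y'|\bigr)\,dt,
\]
and let $d(p,q)$ be the infimum of $\ell$ over Lipschitz curves from $p$ to $q$. This is a geodesic metric on $\R^2$ with $\|p-q\|_1\le d(p,q)\le w\|p-q\|_1$.

The functions $a$ and $b$ are lower semicontinuous, so they are increasing limits of positive continuous functions. Hence $\ell$ is a supremum of continuous Finsler lengths, and is lower semicontinuous under uniform convergence. Approximating a geodesic of $d$ by concatenations of short, almost minimising curves, we see that every geodesic of $d$ minimises $\ell$ between its endpoints.

\begin{prop}\label{six}
The space $(\R^2,d)$ contains no geodesic $6$-star.
\end{prop}

\subsection{Geodesics follow the lines}

We state the next two lemmas for odd $k\ge3$. They hold for even $k$ with the coordinates exchanged.

\begin{lem}\label{round}
If a geodesic begins and ends on lines of level $k$, then $y$ is constant on every time interval during which $x\notin R_k$.
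\end{lem}

\begin{proof}
On each interval $[c,c+r_k]$ with $c\in R_k$, define
\[
\phi_0(x)=\min(2x-c,\;c+r_k),\qquad\phi_1(x)=\max(2x-c-r_k,\;c).
\]
These functions are Lipschitz and non-decreasing, they fix $R_k$, and their sum is $2x$. They map $R_m$ into itself for every $m\ge k$, so $b\circ\phi_i\le b$. If $x\notin R_k$, then one of the two values $\phi_i(x)$ lies in $R_k$, and there $b$ is at most $b(x)-\delta_k$.

Let $\gamma=(x,y)$ be the geodesic. The curves $\gamma_i=(\phi_i\circ x,y)$ have the same endpoints as $\gamma$, and $|(\phi_0\circ x)'|+|(\phi_1\circ x)'|=2|x'|$ almost everywhere. Therefore
\[
2\ell(\gamma)\le\ell(\gamma_0)+\ell(\gamma_1)\le2\ell(\gamma)-\delta_k\int_{\{x\notin R_k\}}|y'|\,dt .\qedhere
\]
\end{proof}

\begin{lem}\label{hit}
Along a geodesic whose interior avoids the lines of level $k$, each coordinate stays in an interval of length at most $\frac25r_{k-1}$.
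\end{lem}

\begin{proof}
Any two points of the geodesic satisfy $|\Delta x|\le r_k$. Comparing with a detour along a neighbouring line of level $k$ gives $w_{k+2}|\Delta y|\le2wr_k+w_k|\Delta y|$. So $|\Delta y|\le4r_k/\delta_k$, and \eqref{spacing} applies.
\end{proof}

\subsection{Counting arms}

\begin{proof}[Proof of Proposition~\ref{six}]
Suppose that $p=(x_0,y_0)$ is the centre of a geodesic $6$-star, and parametrise its arms from $p$. We only consider $k$ so large that the first and last thirds of every arm meet lines of each level at least $k$; this is possible by Lemma~\ref{hit}.

Let $t_k=t_k(\gamma)$ be the first time at which the arm $\gamma$ meets a line of level $k$, and let $u_k(\gamma)\in R_k$ be the coordinate of that line. It is one of the two values $u_k^-\le u_k^+$ given by the nearest lines of level $k$ on either side of $p$. These values coincide if $p$ lies on such a line. Lemma~\ref{round} applies to $\gamma$ from time $t_k$ until the start of its last third.

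Suppose first that $p$ lies on both a vertical and a horizontal line, of any levels. For large $k$ we then have $t_k=t_{k+1}=0$. By Lemma~\ref{round}, the arms start within the union of the lines of levels $k$ and $k+1$, so there are at most four of them. We may therefore assume that
\[
T=T(\gamma):=\max(t_k,t_{k+1})>0
\]
for all arms and all large $k$.

Let $k$ be odd. Put $C=[u_k^-,u_k^+]\times[u_{k+1}^-,u_{k+1}^+]$, and let $y^*$ be a point of $R_{k-1}$ nearest to $y_0$. We claim that each arm satisfies one of the following:
\begin{enumerate}
\item[(i)] $\gamma(T)=(u_k(\gamma),u_{k+1}(\gamma))$ and $\gamma([0,T])\subseteq C$;
\item[(ii)] $\gamma(T)=(u_k(\gamma),y^*)$ and $T=t_k$.
\end{enumerate}

\smallskip
\emph{Case I: $t_k\le t_{k+1}=T$.} On $[t_k,T)$ we have $y\notin R_{k+1}$. Let $X$ be the total variation of $x$ on this interval. Compare $\gamma|_{[t_k,T]}$ with the path that goes first vertically and then horizontally. This gives
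\[
w_{k+3}X+|\Delta y|\le w|\Delta y|+w_{k+1}X .
\]
So $\delta_{k+1}X\le|\Delta y|\le r_{k+1}$, and $X<r_k$ by \eqref{spacing}. Thus $\gamma$ reaches no second line of level $k$ during $[t_k,T]$. By Lemma~\ref{round}, any excursion from the line $x=u_k(\gamma)$ in this period is horizontal. It cannot return to that line, since $\gamma$ is injective. Nor can it last until time $T$, since $y$ first enters $R_{k+1}$ at that time. So $\gamma|_{[t_k,T]}$ is vertical, and (i) holds.

\smallskip
\emph{Case II: $t_{k+1}<t_k=T$.} By Lemma~\ref{hit}, the only value in $R_{k-1}$ that $y$ can take during $[0,T]$ is $y^*$. If $y$ takes this value during $[t_{k+1},T]$, let $t$ be a time in this interval at which it does. Otherwise let $t=t_{k+1}$. In both situations $a(y)\ge a(y(t))$ throughout $[t,T]$.

Let $Y$ be the total variation of $y$ on $[t,T]$. Compare $\gamma|_{[t,T]}$ with the path that goes first horizontally and then vertically. This gives
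\[
a(y(t))|\Delta x|+w_{k+2}Y\le a(y(t))|\Delta x|+w_kY,
\]
so $Y=0$. Hence (ii) holds in the first situation and (i) in the second. The claim is proved.

\smallskip
The six points $\gamma(T)$ are distinct, and they lie in $\{u_k^-,u_k^+\}\times\{u_{k+1}^-,u_{k+1}^+,y^*\}$. So this set has six elements, and each of them occurs once. The same reasoning applies to even $k$, with the coordinates exchanged. We conclude that

\statement{three}{for every large $k$, each of $u_k^-$ and $u_k^+$ equals $u_k(\gamma)$ for exactly three arms $\gamma$.}

Return to an odd $k$. Since $y^*\in R_{k+1}$ is different from $u_{k+1}^\pm$, we may assume by symmetry that $y^*>u_{k+1}^+$. The two arms for which $\gamma(T)$ is a top corner of $C$ satisfy (i). So they have $u_{k+1}(\gamma)=u_{k+1}^+$, and together they contain an arc in $C$ from its left side to its right side.

Now let $\gamma$ be one of the two arms for which $\gamma(T)$ has height $y^*$. It satisfies (ii), so it stays in the strip $u_k^-\le x\le u_k^+$ until time $T$. If $u_{k+1}(\gamma)=u_{k+1}^-$, then after time $t_{k+1}>0$ it crosses $C$ from bottom to top. It then meets the above arc at a point other than $p$, which is impossible. Thus four arms have $u_{k+1}(\gamma)=u_{k+1}^+$, contradicting \eqref{three}.
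\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Choose $\eps$ with $\sqrt2(1+\eps)^2\le\lambda$. The metric $d$ is $\Z^2$-invariant, so it descends to a metric on the torus that lies between the flat metric and $\lambda$ times it. By Proposition~\ref{six} and Lemma~\ref{degrees}(2), this metric has no geodesic triangulation.

On a general $(\Sigma,g)$, choose a coordinate disc $U$ in which all tangent vectors satisfy $|v|_g\le\|v\|_2\le(1+\eps)|v|_g$. Measure lengths by $\ell$ inside $U$, and by $g$ outside it. The resulting geodesic metric lies between $d_g$ and $\lambda d_g$, and on $U$ it is locally isometric to $(\R^2,d)$. So no point of $U$ is the centre of a geodesic $6$-star, and Lemma~\ref{degrees}(3) applies.
\end{proof}

\section{Existence of triangulations}

\subsection{Finite area}

Stars are the only obstruction to drawing a graph rectifiably. We use the Schoenflies theorem, and its consequence that finite graphs in surfaces are tame \cite{Moise}.

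\begin{lem}\label{straighten}
Let $(\Sigma,d)$ be a closed geodesic surface in which every non-empty open set contains a rectifiable $k$-star, where $k\ge3$. Then every finite embedded graph $G\subset\Sigma$ of maximum degree at most $k$ is carried to a graph with rectifiable edges by a homeomorphism arbitrarily close to the identity. The hypothesis always holds for $k=3$.
\end{lem}

\begin{proof}
Subdivide $G$ so that its edges are small. Choose small disjoint closed discs $D_v$ around the vertices, each meeting $G$ in radii. In the interior of $D_v$ choose a rectifiable star with $\deg v$ arms. There is a homeomorphism supported in $D_v$ that carries a neighbourhood of $v$ in $G$ onto this star. So we may assume that both ends of each edge are rectifiable.

Next choose small disjoint closed discs $W_e$, one for each edge $e$. We require that $W_e$ meets $G$ in a chord contained in $e$, whose endpoints lie in the interiors of the two rectifiable ends. Any two points of a connected open set are joined within it by a chain of short geodesics. Hence $W_e$ has a rectifiable chord with the same endpoints. A homeomorphism supported in $W_e$ carries the old chord to the new one.

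For the last statement, take a short geodesic, and a point off it that is very close to its midpoint. A shortest path from this point to the geodesic completes a $3$-star.
\end{proof}

Theorem~\ref{C} now follows from the next proposition. Its proof uses the map from Besicovitch's area inequality \cite{Bes}, together with three classical facts:
\begin{enumerate}
\item[(a)] If $Q$ is compact with $\cH^2(Q)<\infty$, and $f\colon Q\to\R^m$ is Lipschitz with $m\in\{1,2\}$, then $\cH^{2-m}(f^{-1}(y))<\infty$ for almost every $y$ \cite[2.10.25]{Fed}.
\item[(b)] If $\{x\}$ is a component of a compact plane set $K$, then arbitrarily small Jordan curves disjoint from $K$ surround $x$ (Zoretti's theorem \cite[Chapter~VI]{Why}).
\item[(c)] Any two points of a continuum of finite $\cH^1$-measure are joined in it by a rectifiable arc \cite[Section~4.4]{AT}.
\end{enumerate}

\begin{prop}
A metric space $Q$ homeomorphic to a closed disc, with $\cH^2(Q)<\infty$, contains a rectifiable $k$-star for every $k$.
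\end{prop}

\begin{proof}
Divide $\partial Q$ into four consecutive arcs $A_1,\dots,A_4$, and let $f=(d(\cdot,A_1),d(\cdot,A_2))$. The loop $f(\partial Q)$ has winding number $\pm1$ around every point $y$ of the rectangle $(0,d(A_1,A_3))\times(0,d(A_2,A_4))$.

Fix $k$ distinct directions in the plane. Apply (a) to $f$, and to its compositions with the linear projections along these directions. We find a point $y$ in the rectangle such that $f^{-1}(y)$ is finite, and such that the rays $S_1,\dots,S_k$ from $y$ in these directions satisfy $\cH^1(f^{-1}(S_i))<\infty$.

The local degrees of $f$ at the points of $f^{-1}(y)$ sum to $\pm1$, so some $x\in f^{-1}(y)$ has non-zero local degree. Let $D$ be a closed disc around $x$ containing no other preimage of $y$, and put $K_i=D\cap f^{-1}(S_i)$. The image of any Jordan curve in $D$ that surrounds $x$ winds around $y$, so the curve meets each $K_i$. By (b), the component of $x$ in $K_i$ is not a point. By (c), it contains a rectifiable arc starting at $x$. These $k$ arcs form a star, since $K_i\cap K_j=\{x\}$ for $i\ne j$.
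\end{proof}

\subsection{Small distortion}

We use the standard existence of thick triangulations. There is an absolute constant $c\in(0,1)$ such that, for all small $h$, a closed Riemannian surface has a geodesic triangulation with edge lengths in $[ch,h]$ and all angles at least $c$. One can take the Delaunay triangulation of a suitable net; see \cite{BDG}.

We also use the Lov\'asz Local Lemma \cite{EL}. It says that finitely many events can be avoided simultaneously if each has probability at most $1/(4\Delta)$ and is independent of the collection of all but $\Delta$ of the others.

\begin{proof}[Proof of Theorem~\ref{D}]
Write $\lambda_0=1+\eps$. Take a thick triangulation of $(\Sigma,g)$ with very small $h$, and rescale both metrics by $1/h$. Then $g$ is as close to flat as we wish on balls of radius $10$. Below, balls, angles and gradients refer to $g$, and implied constants are absolute.

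There is an absolute $\eta>0$ with the following property. If each vertex $v$ is moved to any point $v'\in B(v,\eta)$, then the corresponding $g$-geodesics still form a triangulation, with edge lengths at most $2$, angles at least $c/2$, and disjoint simplices at distance at least $\eta$. Choose the points $v'$ independently and uniformly at random. For each edge $uv$, choose a $d$-geodesic $\gamma_{uv}$ from $u'$ to $v'$.

The $g$-length of $\gamma_{uv}$ is at most $(1+\eps)d_g(u',v')$. So for small $\eps$ it stays within $\eta/3$ of the $g$-geodesic from $u'$ to $v'$. In particular, disjoint edges give disjoint curves. We must arrange that adjacent edges give curves that meet only at their common endpoint.

Put $f_u=d(\cdot,u')$ and $r_u=d_g(\cdot,u')$. Call an ordered pair $(u,v)$ of adjacent vertices \emph{bad} if $f_u$ is not differentiable at $v'$, or if $|\nabla f_u-\nabla r_u|>c/10$ there. To bound the probability of this, fix $u'$ and use polar coordinates around it. We have $|\nabla f_u|\le1+\eps$ almost everywhere, and $f_u\ge r_u$. Hence along every radius
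\[
\int_0^3(1+\eps-\partial_rf_u)\,dr\le3\eps,
\]
and the integrand is non-negative. Moreover,
\[
|\nabla f_u-\nabla r_u|^2\le2(1+\eps-\partial_rf_u)+\eps^2 .
\]
So the integral of the left-hand side over $B(u',3)$ is $O(\eps)$. Since $B(v,\eta)\subset B(u',3)$, the pair $(u,v)$ is bad with probability $O(\eps)$. This event depends only on $u'$ and $v'$, and all degrees are at most $2\pi/c$. If $\eps$ is a small enough absolute constant, then the Local Lemma gives a choice of points with no bad pair. Fix such a choice.

Suppose that $\gamma_{uv}$ and $\gamma_{wv}$, where $u\ne w$, meet at a point $z\ne v'$. Then a $d$-geodesic from $v'$ to $z$ extends both to a $d$-geodesic ending at $u'$ and to one ending at $w'$. So every point $q$ on it satisfies
\[
f_u(v')-f_u(q)=f_w(v')-f_w(q)=d(v',q)\ge d_g(v',q).
\]
Letting $q\to v'$ along a subsequence, we obtain a unit vector $\xi$ at $v'$ with $\langle\nabla f_u,\xi\rangle\le-1$ and $\langle\nabla f_w,\xi\rangle\le-1$. Both gradients have norm at most $1+\eps$, so both are within $\sqrt{3\eps}$ of $-\xi$. As no pair is bad, $|\nabla r_u-\nabla r_w|\le c/5+2\sqrt{3\eps}$ at $v'$. For small $\eps$ this is impossible, because these unit vectors make an angle of at least $c/2$.

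The curves $\gamma_{uv}$ therefore form an embedded copy of the $1$-skeleton. For each triangle, its three curves form a Jordan curve in a ball of radius $10$. This curve has winding number zero around every other vertex in that ball, because each of its sides stays close to the corresponding $g$-geodesic. So the disc it bounds contains no vertex in its interior, and hence no edge. Each edge lies on two of these discs, and they close up cyclically around each vertex. Their union is thus open and closed in $\Sigma$. They form a geodesic triangulation of $(\Sigma,d)$, whose mesh before rescaling is $O(h)$.
\end{proof}

\section{Concluding remarks and further questions}

\subsection{The critical distortion}

Let $\lambda_*$ be the supremum of the constants $\lambda_0$ for which Theorem~\ref{D} holds. Theorems~\ref{B} and~\ref{D} give $1<\lambda_*\le\sqrt2$. Theorem~\ref{D} applies to every continuous Riemannian metric, whereas the length element in Theorem~\ref{B} is neither continuous nor Riemannian.

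\begin{question}
What is $\lambda_*$? Does every continuous reversible Finsler metric on a closed surface admit geodesic triangulations of arbitrarily small mesh?
\end{question}

\subsection{Higher dimensions}

The bound of $n+1$ arms in Theorem~\ref{main} is the multiplicity of the cover by dual cells. It is optimal for $n=2$ by Lemma~\ref{straighten}, but we do not know whether it is optimal in general.

\begin{question}
Does every geodesic metric on a closed $n$-manifold contain a rectifiable $(n+1)$-star?
\end{question}

\begin{thebibliography}{99}

\bibitem{AZ} A.~D. Alexandrov and V.~A. Zalgaller, \emph{Intrinsic geometry of surfaces}, Transl. Math. Monogr. 15, Amer. Math. Soc., 1967.

\bibitem{AT} L. Ambrosio and P. Tilli, \emph{Topics on analysis in metric spaces}, Oxford Univ. Press, 2004.

\bibitem{Bes} A.~S. Besicovitch, \emph{On two problems of Loewner}, J. London Math. Soc. \textbf{27} (1952), 141--144.

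\bibitem{BDG} J.-D. Boissonnat, R. Dyer and A. Ghosh, \emph{Delaunay triangulation of manifolds}, Found. Comput. Math. \textbf{18} (2018), 399--431.

\bibitem{CR} P. Creutz and M. Romney, \emph{Triangulating metric surfaces}, Proc. London Math. Soc. \textbf{125} (2022), 1426--1451.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, Infinite and finite sets, North-Holland, 1975, 609--627.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GV} A. Georgakopoulos and F. Vigolo, \emph{Triangulating surfaces quasi-isometrically}, arXiv:2603.21189.

\bibitem{MQ} J. Miller and W. Qian, \emph{Geodesics in the Brownian map: strong confluence and geometric structure}, arXiv:2008.02242.

\bibitem{Mohar} B. Mohar, \emph{The game of Cops and Robber on geodesic spaces}, arXiv:2205.11633.

\bibitem{Moise} E.~E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Springer, 1977.

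\bibitem{NR1} D. Ntalampekos and M. Romney, \emph{Polyhedral approximation of metric surfaces and applications to uniformization}, Duke Math. J. \textbf{172} (2023), 1673--1734.

\bibitem{NR2} D. Ntalampekos and M. Romney, \emph{Polyhedral approximation and uniformization for non-length surfaces}, J. Eur. Math. Soc. \textbf{28} (2026), 3755--3812.

\bibitem{Why} G.~T. Whyburn, \emph{Analytic topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\end{thebibliography}

\end{document}
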